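\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\intO}{\int_\Omega}
\newcommand{\Om}{\Omega}
\newcommand{\Tm}{T_{\max}}
\newcommand{\e}{{\rm e}}

\begin{document}
\title{Boundedness without iteration in a quasilinear fully parabolic
Keller--Segel system with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We consider the Neumann problem for
$u_t=\nabla\cdot(\phi(u)\nabla u)-\chi\nabla\cdot(u\nabla v)+g(u)$,
$\tau v_t=\Delta v-v+u$ in a smooth bounded domain of $\mathbb R^n$,
$n\ge2$, where $g(s)\le as-\mu s^2$ and $\phi>0$ decays at most
algebraically. Yang, Cao, Jiang and Zheng proved that all solutions are
global and bounded if $\chi/\mu$ is small. Their proof passes from an
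$L^\gamma$ estimate for $u$ to a bound for $\nabla v$, and then to Moser
iteration. We prove the same theorem from one energy estimate for
$w=Ku/(K-u)$, with $K$ a large constant. An $L^\gamma$ bound for $w$ with
a single finite exponent already forces $u<K$, so that the second and
third steps are no longer needed.

\medskip
\noindent{\bf Mathematics Subject Classification}: 92C17; 35K55; 35B45.

\section{Introduction}

The subject of this note is the chemotaxis--growth system
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t=\nabla\cdot(\phi(u)\nabla u)-\chi\nabla\cdot(u\nabla v)+g(u),
 & x\in\Om,\ t>0,\\[3pt]
\tau v_t=\Delta v-v+u, & x\in\Om,\ t>0,\\[3pt]
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Om,\ t>0,\\[3pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om,
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Om\subset\mathbb R^n$, $n\ge2$, with
$\chi,\tau>0$. We assume that $\phi\in C^2([0,\infty))$ and
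$g\in C^\infty([0,\infty))$ obey
\begin{align}
&\phi(s)>0\ \text{ for } s\ge0, &&\phi(s)\ge ks^p\ \text{ for } s\ge s_0,
\label{phi}\\
&g(0)\ge0, &&g(s)\le as-\mu s^2\ \text{ for } s>0,\label{g}
\end{align}
where $k,\mu>0$, $p\in\mathbb R$, $s_0>1$ and $a\ge0$. The model goes back
to Keller and Segel \cite{KS} and describes cells of density $u$ that are
attracted by a signal $v$ of their own production.

If $g\equiv0$ and $\phi(s)$ behaves like $s^p$ at infinity, solutions are
bounded for $p>1-\frac2n$ \cite{TW,ISY}, while unbounded solutions exist
in balls for $p<1-\frac2n$ \cite{W3}. Quadratic damping can make up for
weak diffusion. For $\phi\equiv1$ and convex $\Om$, Winkler \cite{W1}
obtained boundedness for large $\mu$, and J.~Jiang \cite{J} recently showed
that $\mu>n\chi/4$ suffices for every $\tau>0$, using a comparison
function tied to linear diffusion. For general $\phi$ and $\Om$, Yang, Cao,
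Z.~Jiang and S.~Zheng \cite{YCJZ} proved the following theorem.

\begin{thm}\label{th}
Let $\Om\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth
boundary, let $\chi,\tau>0$, and assume \eqref{phi}--\eqref{g}. There is
$\theta_0=\theta_0(\Om,p)>0$ with the following property. If
$\chi/\mu<\theta_0$, then for all nonnegative $u_0\in C^0(\bar\Om)$ and
$v_0\in W^{1,r}(\Om)$, $r>n$, problem \eqref{sys} has a unique classical
solution with
\[
u,v\in C^0(\bar\Om\times[0,\infty))\cap C^{2,1}(\bar\Om\times(0,\infty)),
\qquad v\in L^\infty_{\rm loc}([0,\infty);W^{1,r}(\Om)),
\]
and both $u$ and $v$ are bounded in $\Om\times(0,\infty)$.
\end{thm}

\begin{remark}
Neither convexity of $\Om$ nor an upper bound for $\phi$ is required, and
every $p\in\mathbb R$ is admitted. The threshold depends on $p$, as it does
in \cite{YCJZ}, where it is defined through an exponent $\gamma_0(n,p)$.
\end{remark}

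The proof in \cite{YCJZ} has three steps. Maximal Sobolev regularity gives
a bound for $\intO u^\gamma$; this yields a bound for
$\|\nabla v\|_{L^\infty}$; finally, the Moser--Alikakos iteration for
non-uniformly parabolic equations \cite[Lemma A.1]{TW} bounds $u$. One
cannot simply let $\gamma\to\infty$ in the first step, since the admissible
size of $\chi/\mu$ depends on $\gamma$. The quantitative refinement by
J.~Zheng \cite{Z} ends with the same iteration.

Our purpose is to show that the first step alone is enough, provided that
it is carried out for the function $w$ given by
\[
\frac1w=\frac1u-\frac1K,\qquad\text{that is,}\qquad w=\frac{Ku}{K-u}.
\]
This substitution leaves the equation $u'=-\mu u^2$ invariant, so the
damping keeps its form. The estimate for $\intO w^\gamma$ then contains
just one new term, a multiple of $K^{-m}\intO w^{\gamma+1+m}$, where we are
free to choose $m\ge2$. For suitable $m$ and $\gamma$ and large $K$,
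diffusion absorbs this term. Since a Lipschitz function $u$ cannot touch
the level $K$ while $w\in L^\gamma(\Om)$ with $\gamma>n$, the pointwise
bound $u<K$ follows directly.

The control of $\Delta v$ by maximal regularity with an exponential weight
is taken from \cite{YCJZ}. Keeping a solution away from a level by means of
a singular integral is a device familiar from the positivity proof of
Bernis and Friedman \cite{BF} for thin film equations. What is new here, to
our knowledge, is the use of $w$ to merge these two ideas into one estimate.

Section 2 recalls the standard tools: local well-posedness, maximal
regularity for the linear heat equation, and one interpolation inequality.
Section 3 contains the proof of Theorem \ref{th}.

\section{Preliminaries}

Passing to $(u,v)(x,\tau t)$ turns $\tau$ into $1$ and multiplies
$\phi,g,\chi,k,a,\mu$ by $\tau$. This changes neither $p$ nor $\chi/\mu$, so
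from now on $\tau=1$.

By \eqref{phi} we have $\phi(s)\ge c(1+s)^p$ for all $s\ge0$ and some
$c>0$. Hence the usual local theory applies. We quote it in the form given
in \cite[Lemma 2.1]{ZL}.

\begin{lem}\label{local}
Assume \eqref{phi}--\eqref{g}, and let $u_0\in C^0(\bar\Om)$ and
$v_0\in W^{1,r}(\Om)$, $r>n$, be nonnegative. There are $\Tm\in(0,\infty]$
and a unique pair of nonnegative functions
\[
u,v\in C^0(\bar\Om\times[0,\Tm))\cap C^{2,1}(\bar\Om\times(0,\Tm))
\]
with $v\in L^\infty_{\rm loc}([0,\Tm);W^{1,r}(\Om))$ that solves \eqref{sys}
classically. If $\Tm<\infty$, then
$\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,r}(\Om)}$ is unbounded
as $t\nearrow\Tm$.
\end{lem}

Next, let $1<q<\infty$ and $\lambda>0$. The classical maximal regularity
theorem (\cite[Theorem 3.1]{HP}, applied to the invertible Neumann operator
$\lambda-\Delta$) states that for $f\in L^q(\Om\times(0,\infty))$ the
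solution of $V_t-\Delta V+\lambda V=f$, $\partial_\nu V=0$, $V(\cdot,0)=0$
satisfies
\begin{equation}\label{MR}
\|\Delta V\|_{L^q(\Om\times(0,\infty))}
\le C(\Om,q,\lambda)\,\|f\|_{L^q(\Om\times(0,\infty))}.
\end{equation}
We need the following weighted form.

\begin{lem}\label{weighted}
For $1<q<\infty$ there is $\Lambda=\Lambda(\Om,q)>0$ such that, whenever
$T>0$ and $v\in C^{2,1}(\bar\Om\times[0,T])$ solves $v_t=\Delta v-v+u$ with
$\partial_\nu v=0$ and $v(\cdot,0)=v_0$,
\begin{equation}\label{wMR}
\int_0^T\e^{t}\intO\Big(\Lambda^{-q}|\Delta v|^q-|u|^q\Big)\,dx\,dt
\le\|v_0\|_{W^{2,q}(\Om)}^q .
\end{equation}
\end{lem}

\begin{proof}
The function $V=\e^{t/q}v-\e^{-t}v_0$ vanishes at $t=0$, satisfies the
Neumann condition, and solves
\[
V_t-\Delta V+\big(1-\tfrac1q\big)V
=\e^{t/q}u+\e^{-t}\big(\Delta v_0+\tfrac1q v_0\big).
\]
Extend the right side by zero for $t>T$. Then \eqref{MR} gives
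\[
\|\e^{t/q}\Delta v\|_{L^q(\Om\times(0,T))}
\le C\big(\|\e^{t/q}u\|_{L^q(\Om\times(0,T))}+\|v_0\|_{W^{2,q}(\Om)}\big)
\]
with $C=C(\Om,q)$, and \eqref{wMR} holds with $\Lambda=2C$.
\end{proof}

Finally, the Gagliardo--Nirenberg inequality \cite{N} provides
$C_G=C_G(\Om)$ such that
\begin{equation}\label{GN}
\intO|f|^{2+\frac4n}\le C_G\Big(\intO f^2\Big)^{\frac2n}
\Big(\intO|\nabla f|^2+\intO f^2\Big)\qquad\text{for all }f\in W^{1,2}(\Om).
\end{equation}

\section{Proof of Theorem \ref{th}}

We fix the exponents
\[
m=\max\{2,1-p\},\qquad \gamma=\frac{n(m+1)}2,\qquad q=\gamma+1,
\]
so that $\gamma\ge3$, $\gamma>n$ and $q+m=\gamma(1+\frac2n)$. Put
$d_K=\min_{[0,K]}\phi$. Since $d_K\ge c(1+K)^{\min\{p,0\}}$,
\begin{equation}\label{dK}
K^md_K\to\infty\qquad\text{as }K\to\infty .
\end{equation}
With $\Lambda=\Lambda(\Om,q)$ from Lemma \ref{weighted}, we define
$\theta_0=1/\Lambda$. The hypothesis of the theorem then reads
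$\chi\Lambda<\mu$.

Let $(u,v)$ be the solution from Lemma \ref{local}, and pick
$t_0\in(0,\Tm)$. The solution is bounded up to time $t_0$ by continuity. We
therefore move the origin of time to $t_0$, keeping the notation
$u_0,v_0,\Tm$, and have $u,v\in C^{2,1}(\bar\Om\times[0,\Tm))$.

Given $K>0$, we write, as long as $u<K$ in $\bar\Om$,
\[
h(s)=\frac{Ks}{K-s},\qquad w=h(u),\qquad y(t)=\intO w^\gamma(\cdot,t).
\]
The next lemma is the only a priori estimate for $u$ that we need.

\begin{lem}\label{main}
There are $R>1$ and $K>\|u_0\|_{L^\infty(\Om)}$ such that $y(0)\le R-1$ and
the following holds for every $T\in(0,\Tm]$. If
\begin{equation}\label{hyp}
u<K\ \text{ in }\bar\Om\times[0,T)\qquad\text{and}\qquad
y\le R\ \text{ in }[0,T),
\end{equation}
then $y\le R-1$ in $[0,T)$.
\end{lem}

\begin{proof}
For the moment let $K>0$ be arbitrary, and consider a time interval on which
$u<K$. Set $H=h^\gamma/\gamma\in C^2([0,K))$ and $z=w(1+w/K)^{1/\gamma}$, so
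that $z\ge w\ge u$. The function $h$ is convex, with $sh'=h(1+h/K)$ and
$s^2h'=h^2$. Hence
\begin{gather*}
0\le H(u)\le uH'(u)=z^\gamma,\qquad u^2H'(u)=w^q,\\
H''(u)|\nabla u|^2\ge(\gamma-1)w^{\gamma-2}|\nabla w|^2
\ge\tfrac1\gamma|\nabla w^{\gamma/2}|^2 .
\end{gather*}
We multiply the first equation of \eqref{sys} by $H'(u)$. Since
$uH''(u)\nabla u=\nabla(uH'(u)-H(u))$, integration by parts gives
\[
\frac1\gamma y'=-\intO\phi(u)H''(u)|\nabla u|^2
-\chi\intO\big(uH'(u)-H(u)\big)\Delta v+\intO H'(u)g(u).
\]
Using \eqref{g} and adding the inequality $y/\gamma\le\intO z^\gamma$, we
obtain
\begin{equation}\label{test}
\frac1\gamma\Big(y'+y+d_K\intO|\nabla w^{\gamma/2}|^2\Big)
\le\intO\Big(\chi z^\gamma|\Delta v|+(a+1)z^\gamma-\mu w^q\Big).
\end{equation}

Fix $\sigma\in(\chi\Lambda,\mu)$. As $q>\gamma$ and $m\ge2$, there are
$c_1,c_2>0$, independent of $K$, such that for all $s\ge0$,
\[
\chi\Lambda s^q+(a+1)s^\gamma\le\sigma s^q+c_1
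\qquad\text{and}\qquad \sigma(1+s)^2\le\mu+c_2s^m .
\]
Young's inequality and $z\ge u$ show that
\[
\chi z^\gamma|\Delta v|
\le\chi\Lambda\Big(\frac{q-1}{q}z^q+\frac1q\Lambda^{-q}|\Delta v|^q\Big)
\le\chi\Lambda z^q+\frac{\chi\Lambda}q\big(\Lambda^{-q}|\Delta v|^q-u^q\big),
\]
while $q/\gamma\le2$ and the choice of $c_1,c_2$ give
\[
\chi\Lambda z^q+(a+1)z^\gamma
\le\sigma w^q\Big(1+\frac wK\Big)^2+c_1
\le\mu w^q+c_2K^{-m}w^{q+m}+c_1 .
\]
With $F(t)=\intO(\Lambda^{-q}|\Delta v|^q-u^q)$, inequality \eqref{test}
thus becomes
\begin{equation}\label{energy}
y'+y+d_K\intO|\nabla w^{\gamma/2}|^2
\le\frac{\gamma\chi\Lambda}qF+\gamma c_1|\Om|
+\gamma c_2K^{-m}\intO w^{q+m}.
\end{equation}

We now choose first $R$ and then $K$. Let
\[
R=\intO(2u_0)^\gamma+\chi\Lambda\|v_0\|_{W^{2,q}(\Om)}^q+\gamma c_1|\Om|+2,
\qquad c_3=\gamma c_2C_GR^{2/n}.
\]
Neither number depends on $K$. By \eqref{dK} we can therefore fix
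$K>2\|u_0\|_{L^\infty(\Om)}$ so large that
$c_3K^{-m}\le\min\{d_K,1/R\}$. In particular $w(\cdot,0)\le2u_0$, whence
$y(0)\le\intO(2u_0)^\gamma\le R-1$.

Assume \eqref{hyp}. Since $q+m=\gamma(1+\frac2n)$, inequality \eqref{GN} for
$f=w^{\gamma/2}$ yields
\[
\gamma c_2K^{-m}\intO w^{q+m}
\le c_3K^{-m}\Big(\intO|\nabla w^{\gamma/2}|^2+R\Big)
\le d_K\intO|\nabla w^{\gamma/2}|^2+1 .
\]
So \eqref{energy} reduces to
$y'+y\le\frac{\gamma\chi\Lambda}qF+\gamma c_1|\Om|+1$. We multiply by $\e^t$
and integrate. As $\int_0^t\e^sF(s)\,ds\le\|v_0\|_{W^{2,q}(\Om)}^q$ by
\eqref{wMR}, we find that for all $t\in[0,T)$,
\[
y(t)\le\intO(2u_0)^\gamma+\chi\Lambda\|v_0\|_{W^{2,q}(\Om)}^q
+\gamma c_1|\Om|+1=R-1. \qedhere
\]
\end{proof}

A continuity argument now gives the theorem.

\begin{proof}[Proof of Theorem \ref{th}]
Take $R$ and $K$ from Lemma \ref{main}. By continuity, \eqref{hyp} holds for
small $T>0$. Let $T\le\Tm$ be the largest value for which it holds, and
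suppose that $T<\Tm$. Then $u(\cdot,T)\le K$, and with $h(K):=\infty$,
Lemma \ref{main} and Fatou's lemma give
\begin{equation}\label{fatou}
\intO h(u(\cdot,T))^\gamma\le R-1 .
\end{equation}
If $u(x_0,T)=K$ at some $x_0\in\bar\Om$, the Lipschitz continuity of
$u(\cdot,T)$ gives $K-u(x,T)\le L|x-x_0|$ for some $L>0$, and so
\[
h(u(x,T))\ge\frac{K^2}{2L|x-x_0|}\qquad\text{for }x\in\Om\text{ near }x_0 .
\]
This contradicts \eqref{fatou}, because $\gamma>n$ and $\partial\Om$ is
smooth. Thus $u(\cdot,T)<K$ in $\bar\Om$ and $y(T)\le R-1$. By continuity,
\eqref{hyp} persists beyond $T$, contrary to the choice of $T$. We conclude
that
\[
u<K\qquad\text{in }\bar\Om\times[0,\Tm).
\]

The equation for $v$ is now a linear heat equation with bounded source. The
maximum principle gives $v\le\max\{K,\|v_0\|_{L^\infty(\Om)}\}$. Duhamel's
formula and the standard estimate
$\|\e^{t\Delta}f\|_{W^{1,r}(\Om)}\le C(1+t^{-1/2})\|f\|_{L^r(\Om)}$
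(see \cite[Lemma 1.3]{W2}) show that $\|v(\cdot,t)\|_{W^{1,r}(\Om)}$ stays
bounded as $t\nearrow\Tm$. Hence $\Tm=\infty$ by Lemma \ref{local}, which
also provides the asserted regularity and uniqueness.
\end{proof}

\end{document}
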